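\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\col}{col}
\newcommand{\I}{\mathcal I}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{The game chromatic number of interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the \emph{graph coloring game} on interval graphs. Faigle, Kern, Kierstead, and Trotter proved in 1993 that the largest \emph{game chromatic number} of an interval graph with clique number $\omega\geq 2$ lies between $2\omega$ and $3\omega-2$, and that the largest \emph{game coloring number} is exactly $3\omega-2$. We show that neither bound on the game chromatic number is asymptotically tight. There is an absolute constant $c>0$ such that every interval graph has game chromatic number at most $(3-c)\omega$, and there are interval graphs with game chromatic number at least $(2+\frac1{34})\omega-3$.
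\end{abstract}

\maketitle

\section{Introduction}

In the \emph{graph coloring game}, Alice and Bob are given a finite graph $G$ and a set of colors. Starting with Alice, they alternately select an uncolored vertex and give it a \emph{legal} color, meaning a color that none of its neighbors has received. Bob wins as soon as some uncolored vertex has no legal color, and Alice wins if this never happens. The least number of colors with which Alice can force a win is the \emph{game chromatic number} $\chi_g(G)$, a parameter introduced by Bodlaender \cite{Bod}.

Most upper bounds on $\chi_g$ come from the \emph{marking game}, in which the players select vertices without coloring them. The \emph{game coloring number} $\col_g(G)$ is the least $t$ for which Alice can ensure that each vertex is selected after fewer than $t$ of its neighbors. Clearly $\chi_g(G)\leq\col_g(G)$. For a class of graphs, we use the same symbols for the maxima over the class. The game coloring number is known exactly for several basic classes: it is $4$ for forests \cite{Bod,FKKT}, $7$ for outerplanar graphs \cite{GZ,KY}, and $3k+2$ for graphs of treewidth at most $k$ when $k\geq2$ \cite{WZ,Zhu}. For the last two classes, these values are also the best known upper bounds on $\chi_g$, and it is not known whether Alice can do better by choosing her colors carefully.

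The same problem arose earlier for the class $\I_\omega$ of interval graphs with clique number $\omega$. Faigle, Kern, Kierstead, and Trotter \cite{FKKT} show that for $\omega\geq2$,
$$2\omega\leq\chi_g(\I_\omega)\leq\col_g(\I_\omega)=3\omega-2.$$
We quote their result in the form given in \cite{KW}. To our knowledge, neither bound on $\chi_g(\I_\omega)$ has been improved since 1993, and it has remained open whether either one is tight.

We will settle this problem for large $\omega$ by showing that, for an absolute constant $c>0$,
$$\left(2+\tfrac1{34}\right)\omega-3\leq\chi_g(\I_\omega)\leq(3-c)\omega.$$
In particular, the coloring game and the marking game have different asymptotic values on interval graphs. Our constant $c$ is extremely small, and we do not determine the correct coefficient of $\omega$.

For the upper bound, Alice will set aside some intervals and some colors, and on the rest she will follow a marking strategy of the kind used in \cite{FKKT}. The intervals set aside are divided into families with private palettes, so that the color of Bob's move tells Alice in which of several auxiliary games to respond. Private palettes go back to Dinski and Zhu \cite{DZ}. They are combined with parallel auxiliary games by Krawczyk and Walczak \cite{KW}, for the chains of a poset, and by Bradshaw \cite{Bra}, for bicolored subgraphs. The marking strategy costs three colors per unit of clique number, so our main task is to show that an auxiliary game can be played at a strictly lower cost.

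In Section \ref{secStrip}, we define and analyze this auxiliary game. In Section \ref{secUpper}, we use it to prove the upper bound. Section \ref{secLower}, which can be read independently, contains the lower bound, and Section \ref{secCon} lists two questions.

\section{An auxiliary game on a strip of cells}
\label{secStrip}

The \emph{strip game} is played with a finite set of \emph{columns}, ordered from left to right, a set of $p$ colors, and a graph $H$ whose vertices are the columns. A \emph{cell} is a pair $(z,s)$ consisting of a column and a color. Every cell is initially \emph{open}, and it becomes \emph{closed} when it is covered, destroyed, or taken. In each round, Bob makes one of the following moves.
\begin{itemize}
\item[(B1)] He chooses a color $s$ and columns $a\leq b$ such that $ab\in E(H)$ if $a<b$, and such that no cell $(z,s)$ with $a<z<b$ is closed. He \emph{covers} each open cell $(z,s)$ with $a<z<b$, and he \emph{destroys} each open cell among $(a,s)$ and $(b,s)$.
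\item[(B2)] He covers one open cell.
\item[(B3)] He \emph{withdraws} a column. Its closed cells remain closed, and its open cells are erased, so that they are neither open nor closed.
\end{itemize}
If Bob has destroyed a cell, then Alice may \emph{take} one open cell from a column in which he has just done so. A column is \emph{finished} when all $p$ of its cells are closed. Its \emph{score} is the number of its taken cells plus half the number of its covered cells.

\begin{theorem}
\label{thmStrip}
There is an absolute constant $\gamma\in(0,\frac16)$ with the following property. If $H$ has an orientation with all outdegrees at most $d$, then Alice can ensure that every finished column has score at least
$$\left(\tfrac13+\gamma\right)p-2d-1.$$
\end{theorem}

Bob destroys at most two cells for each cell that Alice takes, which explains the fraction $\frac13$. To hold Alice to this fraction, he must almost always destroy two cells at once, and for this he must keep nearly the same colors open in neighboring columns. However, if Alice takes distinct colors in four consecutive columns, then he would need to destroy three cells for each one that she takes. Hence some column makes a gain, and Alice will share this gain with the columns nearby.

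We need some terminology. A \emph{round of $z$} is a round in which Bob covers or destroys a cell of the column $z$. A round is \emph{single} or \emph{double} if Bob destroys exactly one or two cells, respectively. In a double round, the columns $a<b$ of the destroyed cells are the \emph{partners}. We call it a \emph{right round} of $a$, a \emph{left round} of $b$, and a round of the \emph{pair} $ab$. The side of a partner facing the other partner is its \emph{inner} side, and the opposite side is its \emph{outer} side. A color is \emph{available} to the pair $ab$ if it is open in both $a$ and $b$ and is not closed in any column between them. Unless we say otherwise, availability refers to the current pair.

The \emph{history graph} has as its vertices the double rounds so far, including the current one. For each column, every round in which it is a partner is joined to the next such round. We fix the constants
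$$\alpha=\frac1{100},\quad K=44,\quad N=6000,\quad D=2K^3N,\quad Q=4^{2D+1},\quad \varepsilon=\frac{\alpha}{360(Q+2)}.$$
The history graph has maximum degree at most $4$, so at most $Q$ rounds lie within distance $2D$ of the current one.

Alice keeps three kinds of records. First, she records \emph{payments} between columns. Before the game, the tail of each edge of $H$ pays $2$ to its head. Second, an open cell may carry a \emph{left shield} and a \emph{right shield}. There are no shields at the start, and a cell loses its shields when it ceases to be open. Third, each column has a \emph{stock} in $[0,\varepsilon]$, initially $0$.

In a single round, Alice takes any open cell in the column of the destroyed cell, if there is one. In a double round, she performs the following steps.
\begin{enumerate}
\item She chooses as the \emph{receiver} a partner whose net payment to the other partner so far is at most $0$. The receiver pays $1$ to the other partner. Alice takes a cell of the receiver, using the first of these options that is possible:
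\begin{enumerate}
\item an available color whose cell in the other partner has an outer shield;
\item an available color that she has not taken in any earlier round within distance $2D$ in the history graph;
\item any open cell, if there is one.
\end{enumerate}
\item For each partner $z$, with $z'$ denoting the other, she records the following \emph{fees}.
\begin{enumerate}
\item If the previous round of $z$ on the same side had a partner $z''\neq z'$, then whichever of $z',z''$ is nearer to $z$ pays $\alpha$ to $z$.
\item If at the start of the round some available color had an inner shield in $z$, then $z'$ pays $\alpha$ to $z$. Alice selects one such shield and discards it, if it is still present.
\end{enumerate}
\item For each partner $z$, the \emph{candidates} are the open cells of $z$ that have no inner shield and whose color is now unavailable. Alice places inner shields on $11$ candidates, or on all of them if there are fewer, giving priority to those with an outer shield.
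\end{enumerate}

A round of $z$ is \emph{special} for $z$ if $z$ is not a partner in it, if it is the first left round or the first right round of $z$, if $z$ receives a fee in it, or if at most $Q$ colors are available after Bob's move. It is \emph{major} for $z$ if it is special or if a cell of $z$ receives a second shield. It is \emph{crowded} for $z$ if a left shield is placed in $z$ and afterward more than $10$ cells of $z$ have only a left shield, or if the same holds for right shields. It is \emph{lucky} for $z$ if it is major or crowded. Every round ends with one more step.
\begin{enumerate}
\setcounter{enumi}{3}
\item Each column for which the round is lucky has its stock raised to $\varepsilon$. Then, in a double round whose partners have stocks $\sigma_1\geq\sigma_2$, the first pays $(\sigma_1-\sigma_2)/2$ to the second, and both stocks become $(\sigma_1+\sigma_2)/4$.
\end{enumerate}

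Three properties follow directly from the definitions. Suppose that a round of $z$ is not special for $z$.
\begin{itemize}
\item[(P1)] The other partner is the same as in the previous round of $z$ on that side.
\item[(P2)] Both players use colors that were available at the start of the round, and no such color has an inner shield in $z$. Step 2 discards no shield of $z$.
\item[(P3)] If $z$ is not the receiver, then the color that Alice takes gives a candidate in $z$, so a shield is placed in $z$. If moreover some cell of $z$ has only an outer shield after Bob's move, then the round is major for $z$.
\end{itemize}
For the last assertion, either the color of that cell is already unavailable, or Alice uses option 1(a). In both cases, $z$ has a candidate with an outer shield.

\begin{lemma}
\label{lemPay}
The net payment along an edge of $H$ always lies in $[-2,2]$. Each column of a pair is the receiver at least once in any four consecutive rounds of the pair, and at least $0.45m-2$ times in any $m$ consecutive rounds of the pair.
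\end{lemma}
\begin{proof}
Before the first round of a pair, only the initial payment is made along its edge. After a payment of Step 1 and before the next one, the edge carries one payment of Step 4 and at most six fees: four in the same round, and one more for each column when it next changes partner on that side. These total at most $6\alpha+\varepsilon\leq0.1$ in absolute value. Step 1 moves a net payment in $[-2,2]$ into $[-1,1]$, which proves the first assertion.

After three consecutive turns as the receiver, a column has a net payment of at least $-2+3\cdot0.9>0$, so it is not chosen a fourth time. Finally, over $m$ consecutive rounds, the numbers of turns of the two columns as the receiver differ by at most $4+0.1m$.
\end{proof}

For a finished column $z$, let $F(z)$ be the sum of the number of its covered cells, the number of its cells destroyed in single rounds, and the number of fees that it has received. Each of these events is a gain for $z$. The next lemma shows that these gains can pay for the increases in its stock.

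\begin{lemma}
\label{lemLucky}
At most $180(Q+2)(F(z)+2)$ rounds are lucky for a finished column $z$.
\end{lemma}
\begin{proof}
Let $S$ and $M$ be the numbers of special and major rounds for $z$. By Step 2(a), $z$ has at most $F(z)+2$ different partners. Each round of a pair reduces the number of colors available to it, so at most $Q+1$ of its rounds have at most $Q$ available colors after Bob's move. Hence $S\leq(Q+2)(F(z)+2)$.

By (P2), a cell of $z$ with two shields can be closed or lose a shield only in a special round, and this happens to at most three cells per round. No shields remain when $z$ is finished, so second shields are placed at most $3S$ times. Thus $M\leq4S$.

Let $x$ be the current number of cells of $z$ with only a left shield. Any round decreases $x$ by at most $2+1+11=14$. A left round that is not major increases $x$ by the number of shields placed in $z$, and a right round that is not major decreases $x$ by $0$, $1$, or $2$.

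Consider a right round that begins with $x>10$, and count it as the first. We claim that a major round occurs from this round onward, no later than the fourth right round. Suppose not. Since $x$ ends at $0$, four right rounds do occur, and by (P1) they are consecutive rounds of one pair. By Lemma \ref{lemPay}, $z$ is not the receiver in one of them. After Bob's move in that round, $x\geq11-7>0$, so the round is major by (P3). This proves the claim.

It follows that at most $4M$ right rounds begin with $x>10$. The total decrease of $\max\{x-10,0\}$ is therefore at most $14M+2\cdot4M=22M$. This quantity starts and ends at $0$, and it increases in each crowded left round that is not major. Hence there are at most $22M$ such rounds. The same holds on the right, so at most $45M\leq180S$ rounds are lucky.
\end{proof}

We now show that the stocks cannot become too small. This is where the argument with four columns is used.

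\begin{lemma}
\label{lemStock}
After every double round, both partners have stock at least $\varepsilon4^{-D-1}$.
\end{lemma}
\begin{proof}
Let $U(z)$ be the current set of colors whose cell in $z$ is open and does not have two shields. By (P2), in a round of $z$ that is not lucky for $z$, the only change to $U(z)$ is that it loses each color closed in $z$, and all of these colors belonged to $U(z)$. We make two further observations about consecutive rounds of $z$, none of which is lucky for $z$.

\smallskip
(i) \emph{Any $K$ such rounds include a left round and a right round.} If all were left rounds, say, then by (P1), (P3), and Lemma \ref{lemPay}, left shields would be placed in $z$ in at least $11$ of them. By (P2), none of these shields would be lost, so one of the rounds would be crowded.

\smallskip
(ii) \emph{After $4K$ such rounds, $U(z)$ consists of the colors available to the pair of the last round and at most $10$ other colors.} Suppose that the last round is a left round. By (P2), the available colors belong to $U(z)$. By (i), there are at least four left rounds, so a left shield is placed in $z$ in one of them. The last round in which this happens is not crowded, so from then on at most $10$ cells of $z$ have only a left shield. In particular, the final round has fewer than $11$ candidates in $z$, and all of them are shielded. Thus every unavailable color of $U(z)$ has only a left shield, which proves (ii).

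\smallskip
Now suppose that the lemma fails for a round $g_0$. The \emph{predecessors} of a double round are the previous rounds of its two partners. If the stock after a double round is $\sigma<\varepsilon/4$, then this round is lucky for neither partner. Moreover, both predecessors exist and are not lucky for the corresponding columns. Each is therefore a double round in which that column is a partner, and the stock after it is at most $4\sigma$. By induction, every round reached from $g_0$ in at most $D$ steps to a predecessor is a double round that is lucky for neither partner. We call these rounds \emph{quiet}.

Let $z_1$ be a partner of $g_0$, and let $R_1$ consist of the last $N$ rounds of $z_1$ up to and including $g_0$. For $i=1,2,3$, we define $z_{i+1}$ and $R_{i+1}$ as follows. By (P1), all right rounds of $z_i$ in $R_i$ have the same other partner $z_{i+1}$. Let $f_i$ and $\ell_i$ be the first and last of them, and let $R_{i+1}$ consist of the rounds of $z_{i+1}$ from $f_i$ to $\ell_i$, inclusive. Let $X_i$ be the set of colors closed in $z_i$ during $R_i$. We verify inductively that
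\begin{equation}
\label{eqWindows}
|R_{i+1}|\leq K|R_i|\qquad\text{and}\qquad|X_i\mathbin{\triangle}X_{i+1}|\leq218.
\end{equation}
As $D\geq N(1+K+K^2+K^3)+4K$, the first inequality ensures that the rounds of each $R_i$, and the $4K$ rounds of $z_i$ before them, are quiet. The second ensures that $|R_i|\geq|X_i|/2\geq(N-654)/2\geq K$, so that $R_i$ does contain a right round.

For the first inequality, the last $K|R_i|$ rounds of $z_{i+1}$ up to $\ell_i$ are quiet. By (i) and (P1), at least $|R_i|$ of them are rounds of the pair $z_iz_{i+1}$, so $f_i$ is among them. For the second, (ii) gives $|U(z_i)\mathbin{\triangle}U(z_{i+1})|\leq20$ just after $f_i$ and just after $\ell_i$. Hence the sets of colors closed in the two columns between these moments differ in at most $40$ elements. By (i), $X_i$ has at most $4K$ further elements, and $X_{i+1}$ has at most two. Since $40+4K+2=218$, this proves (\ref{eqWindows}).

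Let $t_i$ be the number of cells that Alice takes in $z_i$ during $R_i$. Applying Lemma \ref{lemPay} on both sides of $z_i$ gives $t_i\geq0.45|R_i|-4$. Since $|X_i|=|R_i|+t_i$, we obtain $t_i\geq0.3|X_i|-3$.

In a quiet round, Alice does not use option 1(a), by (P2) and (P3). More than $Q$ colors are available, so she uses option 1(b). Each round of $R_1\cup\dots\cup R_4$ is joined to the first round of $R_1$ by a path of length at most $D$ in the history graph that runs backward in time. Thus any two of these rounds are within distance $2D$ when the later one is played, and Alice takes distinct colors in all of them. By (\ref{eqWindows}),
$$1.2|X_1|-0.3(218+436+654)-12\leq\sum_{i=1}^4t_i\leq|X_1\cup\dots\cup X_4|\leq|X_1|+654.$$
This gives $|X_1|\leq5292$, which contradicts $|X_1|\geq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmStrip}]
Consider the end of the round in which a column $z$ is finished, and write $F=F(z)$. Let $\beta$ be three times the score of $z$, minus $p$. A taken, covered, or destroyed cell contributes $2$, $\frac12$, or $-1$ to $\beta$, respectively. Hence a single round that destroys a cell of $z$ contributes $1$, and a double round with $z$ as a partner contributes the net amount that $z$ pays in Step 1. The only exception is the last round, which contributes $2$ less if no cell remains for Alice.

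By Lemma \ref{lemPay}, the net amount that $z$ has paid during the game, excluding the initial payments, is at least $0$ on each incoming edge and at least $-4$ on each outgoing edge. Therefore, the net amount that $z$ pays in Step 1 is at least the net amount that it receives in Steps 2 and 4, minus $4d$.

We charge each fee paid by $z$ to a double round in which a cell of $z$ was covered. Since $z$ has no erased cells, (B1) implies that a cell of $z$ is covered whenever $z$ lies strictly between the partners. A fee of Step 2(a) is charged to the round with the farther partner. A fee of Step 2(b), paid to a column $y$, is charged to the round in which the selected shield was placed. To justify this, let $s$ be the color of the shielded cell, and let $y'$ be the partner of $y$ in that round. Then $s$ was closed in $y'$ or in a column between $y$ and $y'$. As $s$ is later available to the pair $yz$, the column $z$ lies strictly between $y$ and $y'$. Each round is charged at most $2+11$ times for each partner, so $z$ pays at most $26\alpha\leq\frac12-\alpha$ in fees per covered cell.

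Suppose that $z$ is a partner in $m$ rounds. When the exchange in Step 4 changes its stock from $\sigma$ to $\sigma'$, it receives the net amount $2\sigma'-\sigma$. The sum of the differences $\sigma'-\sigma$ is at least $-\varepsilon$ times the number of lucky rounds. By Lemmas \ref{lemLucky} and \ref{lemStock}, $z$ thus receives at least $\varepsilon4^{-D-1}m-\frac\alpha2(F+2)$ in Step 4. Altogether,
$$\beta\geq\alpha F+\varepsilon4^{-D-1}m-\tfrac\alpha2(F+2)-4d-2\geq\varepsilon4^{-D-1}(F+m)-4d-3.$$
There are at most $F+m$ rounds of $z$, and each closes at most two of its cells, so $F+m\geq p/2$. The theorem follows with $\gamma=\varepsilon4^{-D-1}/6$.
\end{proof}

\section{Bounding $\chi_g$ below the game coloring number}
\label{secUpper}

In this section, we identify a graph in $\I_\omega$ with a family of closed intervals whose endpoints are all distinct. We write $n(x)\leq\omega$ for the number of intervals containing a point $x$. Asymptotic notation refers to $\omega\to\infty$ and is uniform over all families and all points. With $\gamma$ as in Theorem \ref{thmStrip}, we set
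$$\delta=\gamma/4,\qquad h=\lceil2\delta\omega\rceil,\qquad p=\lceil\omega^{2/3}\rceil.$$

An interval is \emph{exposed} if it is contained in fewer than $h$ other intervals, and the endpoints of the exposed intervals are the \emph{critical points}. The marking strategy already has room to spare on intervals that are not exposed, so we need the strip game only at critical points.

A \emph{block} is a set of $p$ intervals with a common point. Their union is the \emph{hull} of the block, and their intersection is its \emph{core}. Blocks will serve as columns, and the following lemma supplies them.

\begin{lemma}
\label{lemBlocks}
There is a collection of blocks, no two sharing an interval, such that
\begin{itemize}
\item every point lies in the hulls of at most $(\delta\omega+o(\omega))/p$ blocks;
\item every critical point $x$ lies in the cores of at least $(\delta(n(x)-2h)-o(\omega))/p$ blocks.
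\end{itemize}
\end{lemma}
\begin{proof}
Call an interval \emph{long} if it contains more than $8\omega$ critical points. We claim that each point $x$ lies in fewer than $2h$ long intervals. Otherwise, by symmetry, some $h$ intervals all contain a segment $[x,y]$ with more than $4\omega$ critical points. No exposed interval lies inside $(x,y)$, so each of these points is an endpoint of an interval containing $x$ or $y$. There are at most $2\omega$ such intervals, a contradiction.

Let $x_1<x_2<\cdots$ be the critical points, and let $L$ be the least integer with $2^L>8\omega$. The \emph{level} of $x_i$ is the largest $j\leq L$ for which $2^j$ divides $i$. If an interval is not long and contains a critical point, then we put it in the \emph{class} of a critical point of largest level that it contains. An interval in the class of a point $x_i$ of level $j$ contains neither $x_{i-2^j}$ nor $x_{i+2^j}$. Hence, for any point $x$, at most two classes of each level have an interval containing $x$. This gives $O(\log\omega)$ classes in total.

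Let $q=p\lceil\omega^{1/6}\rceil$. We sort each class by left endpoints and cut it into consecutive batches of size $q$, discarding fewer than $q$ intervals. We then sort each batch by right endpoints and cut it into consecutive blocks. Say that $x$ \emph{splits} a block if $x$ lies in its hull but not in its core. Within the class of $x_i$, a point $x<x_i$ splits blocks of at most one batch, and a point $x>x_i$ splits at most one block of each batch. A class has at most $\omega$ intervals, so $O(q+p\omega/q)=O(\omega^{5/6})$ of them are discarded or belong to blocks split by $x$.

Summing over the $O(\log\omega)$ relevant classes, we see that each point $x$ splits $o(\omega)/p$ blocks. Thus the number $m(x)$ of hulls containing $x$ is at most $(\omega+o(\omega))/p$. If $x$ is critical, then also $m(x)\geq(n(x)-2h-o(\omega))/p$.

It remains to keep a fraction $\delta$ of the blocks. Consider the linear system with a variable in $[0,1]$ for each block, requiring for each $x$ that the variables of the hulls containing $x$ have a sum between $\lfloor\delta m(x)\rfloor$ and $\lceil\delta m(x)\rceil$. Setting every variable to $\delta$ gives a solution. The incidence matrix of points and intervals is totally unimodular, so the system has an integer solution (see \cite[Chapter 19]{Sch}). Since $p=o(\omega)$, the blocks with value $1$ satisfy the lemma.
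\end{proof}

\begin{theorem}
\label{thmUpper}
There is an absolute constant $c>0$ such that every interval graph $G$ with clique number $\omega$ satisfies
$$\chi_g(G)\leq(3-c)\omega.$$
\end{theorem}
\begin{proof}
We show that if $\omega$ is sufficiently large, then Alice wins with any set of at least $(3-\gamma\delta/2)\omega$ colors. The theorem then follows for a small enough $c$, since the bound $\chi_g(G)\leq3\omega-2$ of \cite{FKKT} handles the finitely many remaining values of $\omega$.

Take the blocks given by Lemma \ref{lemBlocks}. Since interval graphs are perfect, we may partition them into at most $(\delta\omega+o(\omega))/p$ \emph{strips}, each consisting of blocks with pairwise disjoint hulls. We assign to each strip its own set of $p$ \emph{reserved} colors, and we call the other colors \emph{ordinary}. The number of ordinary colors is at least
\begin{equation}
\label{eqOrdinary}
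(3-\delta-\gamma\delta/2-o(1))\omega.
\end{equation}

Alice plays a strip game on each strip, with its blocks as the columns and its reserved colors as the colors. Two columns $a<b$ are adjacent in $H$ if they are the first and last columns whose hulls meet some interval of $G$. At most $\omega$ edges of $H$ cross any gap between consecutive columns, because the corresponding intervals are distinct and all contain that gap. If a subgraph of $H$ has minimum degree $k$, then its first $\lceil k/2\rceil$ columns send at least $k^2/4$ edges to later columns, so $k\leq2\sqrt\omega$. By repeatedly deleting a vertex of minimum degree, we obtain an orientation of $H$ with outdegrees at most $2\sqrt\omega=o(p)$. By Theorem \ref{thmStrip}, Alice can ensure a score of at least $(\frac13+\gamma-o(1))p$ in every finished column.

We now describe her strategy on $G$. Suppose that Bob gives an interval $J$ a reserved color $s$, and that $J$ meets a hull in the strip of $s$. Alice first withdraws each block of this strip that has no uncolored interval. She then records a move (B1) with the color $s$ and the first and last columns whose hulls meet $J$. If her strategy in the strip game takes a cell $(z,s')$, then she gives an uncolored interval of $z$ the color $s'$.

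On every other turn, Alice makes a \emph{rightmost move}. If Bob has just given an interval $J$ an ordinary color, and some uncolored interval contains the right endpoint of $J$, then she selects the one among these that extends farthest to the right. Otherwise, she selects the uncolored interval of $G$ that extends farthest to the right. If the selected interval belongs to a block $z$ with an open cell $(z,s)$, then she gives it the color $s$ and records a move (B2) covering this cell. If not, she gives it a legal ordinary color.

By induction, whenever a move has been recorded, no interval of color $s$ meets the hull of $z$ if $(z,s)$ is open, and some interval of color $s$ does so if $(z,s)$ is closed. The first fact shows that Alice uses reserved colors legally. The second shows that each recorded move (B1) is permitted, since $J$ contains all hulls strictly between the first and last that it meets, and Bob must color $J$ legally. It remains to show that every uncolored interval always has a legal ordinary color.

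Consider a position with Bob to move. We give each interval $J$ a weight
$$w(J)=\begin{cases}
0&\text{if Alice gave $J$ an ordinary color,}\\
\frac12&\text{if Bob gave $J$ an ordinary color, or a rightmost move gave $J$ a reserved color,}\\
1&\text{otherwise.}
\end{cases}$$
We claim that the number of neighbors of an uncolored interval $I=[\ell,r]$ that have ordinary colors is at most
\begin{equation}
\label{eqCount}
2\sum_{J\ni r}(1-w(J))+\sum_{J\ni\ell,\ J\not\ni r}(1-w(J)).
\end{equation}
We charge each such neighbor containing $r$ to itself. If such a neighbor does not contain $r$, then its right endpoint lies in $I$. If Bob colored it, then Alice's reply was a rightmost move on an interval containing $r$, because $I$ was eligible and was not selected. We charge the neighbor to this reply. In total, each $J\ni r$ is charged at most $2(1-w(J))$ times. The remaining neighbors were colored by Alice and have weight $0$. They contain $\ell$, since a rightmost move never selects an interval lying strictly inside the uncolored interval $I$. This proves the claim.

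If $I$ is not exposed, then at least $h$ intervals contain both $\ell$ and $r$, so (\ref{eqCount}) is at most $3\omega-h\leq(3-2\delta)\omega$.

To treat exposed intervals, fix a critical point $x$. We allot a weight of at least $(\frac13+\gamma-o(1))p$, from the intervals containing $x$, to each block $z$ whose core contains $x$. If $z$ is not finished, then it had an open cell whenever it had an uncolored interval. Hence none of its intervals has weight $0$, and we allot $\frac12$ from each of them. If $z$ is finished, then we allot its score. For a taken cell, we allot $1$ from the interval that Alice colored. For a cell covered by (B2), we allot $\frac12$ from the interval that she colored. For a cell covered by (B1), we allot $\frac12$ from Bob's interval, which contains the hull of $z$.

No interval gives more than its weight. Indeed, it belongs to at most one block, and it is used through (B1) for at most one block, as its color determines a strip and the hulls in a strip are disjoint. If it is used in both ways, then Bob gave it a reserved color, so it has weight $1$ and gives $\frac12$ twice. By Lemma \ref{lemBlocks} and the inequality $(1+3\gamma)(1-\gamma)\geq1+\gamma$, we conclude that
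\begin{align*}
\sum_{J\ni x}(1-w(J))&\leq n(x)-\left(\tfrac13+\gamma\right)\delta(n(x)-2h)+o(\omega)\\
&\leq\omega-\left(\tfrac13+\gamma\right)(1-\gamma)\delta\omega+o(\omega)\\
&\leq\tfrac13(3-\delta-\gamma\delta+o(1))\omega.
\end{align*}
Both endpoints of an exposed interval are critical. Thus (\ref{eqCount}) is at most $(3-\delta-\gamma\delta+o(1))\omega$ for every uncolored interval, whether it is exposed or not. By (\ref{eqOrdinary}), for large $\omega$, every uncolored interval has at least two legal ordinary colors before Bob's move, and hence at least one after it. Alice can therefore always follow her strategy, and she wins.
\end{proof}

The strategy also works when Bob moves first. On the other hand, the restriction in (B1) relies on Bob coloring the whole interval graph properly, so the proof does not apply to arbitrary subgraphs of interval graphs.

\section{Interval graphs that need more than $2\omega$ colors}
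\label{secLower}

The usual way to force about $2\omega$ colors is for Bob to surround a clique with new colors while Alice colors the clique. We will use this method twice to force many common colors on two distant cliques. Bob can then use each common color to make progress against two other cliques at once.

\begin{theorem}
\label{thmLower}
For every $\omega\geq16$, there is an interval graph $G$ with clique number $\omega$ and
$$\chi_g(G)\geq2\omega+\left\lfloor\frac{\omega-16}{34}\right\rfloor-1\geq\left(2+\frac1{34}\right)\omega-3.$$
\end{theorem}
\begin{proof}
Let $k=\omega-1$, $g=\lfloor(k-15)/34\rfloor$, $b=4g+2$, and $a=k-b$. For $1\leq i\leq9$, let $B_i$ consist of copies of the interval $[i,i+\frac32]$, with $b$ copies if $i$ is odd and $a$ copies if $i$ is even. Consider the four cliques
$$C_1=B_1\cup B_2,\qquad C_2=B_3\cup B_4,\qquad C_3=B_6\cup B_7,\qquad C_4=B_8\cup B_9,$$
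each of size $k$. In the common intersection of each $C_i$, we add $21k$ pairwise disjoint intervals, called the \emph{leaves} of $C_i$. The resulting interval graph $G$ has clique number $k+1=\omega$. We show that Bob wins with any set of at most $2k+g$ colors.

A color is \emph{alive} for $C_i$ if it is legal for some uncolored vertex of $C_i$. Let $\tau_i$ be the number of colors alive for $C_i$, minus twice the number of uncolored vertices of $C_i$. Initially $\tau_i\leq g$, and $\tau_i=0$ if $C_i$ is fully colored. A move in $C_i$ increases $\tau_i$ by at most $1$, and no other move increases it.

Bob \emph{attacks} $C_i$ by giving one of its leaves a color that is alive for $C_i$. This move is legal, and it decreases $\tau_i$ by $1$. The play below has at most $3(2k+g)+b\leq10k$ moves by Bob, so an uncolored leaf always exists. Hence he can attack any $C_i$ that is not fully colored, unless he has already won. If $\tau_i<0$ on his turn, then repeated attacks keep $\tau_i$ negative, so $C_i$ is never fully colored and he wins.

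Bob first attacks $C_1$ until it is fully colored. This takes at most $k+g$ attacks, so Alice makes at most $g+1$ moves outside $C_1$, including her opening move. Suppose that $f$ of these moves are in $C_4$. Let $A$ be the set of $a$ colors on $B_2$.

Next, Bob attacks $C_4$ until it is fully colored, using colors outside $A$ whenever possible. Again, this takes at most $k+g$ attacks, and $k-f$ of Alice's replies are in $C_4$. She has now made at most $2g+1$ moves outside $C_1\cup C_4$ in total.

Let $m$ be the number of colors outside $A$ that appear on $C_4$. Alice used at least $m-f$ of them in replies to attacks on $C_4$, and each of those attacks also used a color outside $A$. All of these colors are distinct, so $2m-f\leq2k+g-a$. The number of colors appearing on both $B_2$ and $B_8$ is therefore at least
$$a-m\geq\frac{3a-2k-2g-1}{2}=\frac{k-14g-7}{2}\geq10g+4.$$

Let $W$ consist of $C_2\cup B_5\cup C_3$ and the leaves of $C_2$ and $C_3$. Bob now colors vertices of $B_5$ until $B_5$ is fully colored, each time using a color that appears on both $B_2$ and $B_8$ but not on $W$. Before each of these moves, at most $2g+1+2(b-1)=10g+3$ vertices of $W$ are colored. Thus a suitable color $s$ exists, and both $B_4$ and $B_6$ have uncolored vertices, since $a\geq30g+13$. The color $s$ is legal on the uncolored vertices of $B_4\cup B_5\cup B_6$, so it is alive for $C_2$ and $C_3$. After Bob's move, it appears on $B_2$, $B_5$, and $B_8$, so it is alive for neither.

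Let $j$ be the current number of colored vertices in $B_5$. At the start of this last phase,
$$\tau_2+\tau_3+j\leq2g+(2g+1)=4g+1.$$
Each move of Bob decreases the left side by at least $1$, and each move of Alice increases it by at most $1$. Hence the inequality still holds on Bob's first turn with $j=b=4g+2$. At that point $\tau_2<0$ or $\tau_3<0$, and Bob wins. Thus $\chi_g(G)\geq2k+g+1$, as required.
\end{proof}

\section{Conclusion}
\label{secCon}

Theorems \ref{thmUpper} and \ref{thmLower} show that for large $\omega$, the ratio $\chi_g(\I_\omega)/\omega$ is bounded away from both $2$ and $3$. We have not optimized either constant, and most of the gap between them remains.

\begin{question}
Does $\chi_g(\I_\omega)/\omega$ converge as $\omega\to\infty$, and if so, to what value?
\end{question}

An interval graph with clique number $k+1$ has treewidth $k$, so Theorem \ref{thmLower} also gives a lower bound of $(2+\frac1{34})k-O(1)$ for graphs of treewidth $k$. Our upper bound uses the fact that an interval has only two ends, which limits Bob to destroying two cells at a time. Subtrees of a tree have no such property.

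\begin{question}
Is there a constant $c>0$ such that, for all sufficiently large $k$, every graph of treewidth at most $k$ has game chromatic number at most $(3-c)k$?
\end{question}

\end{document}
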